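# Non-normal modal logics with the Brouwer axiom: Finite countermodels and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the logics obtained from the minimal non-normal modal logic **E** by adding any of the axioms M, C, N, T, P, D, the rules $RD_n^+$, and the Brouwer axiom B. For all of them except **ECDB** we prove the finite model property and determine the exact complexity. Exactly three cases occur: coNP-complete, PSPACE-complete and 2EXPTIME-complete. The last case consists of **ECB** and **ECNB**, although adding monotonicity to either gives the PSPACE-complete logic **KB**. These two logics also need countermodels of doubly exponential size. Moreover, we show that axiom C makes every non-monotonic logic of the family PSPACE-hard, even in the presence of 4, 5 and B. This supplies the lower bound matching Vardi's upper bound of 1989.

## 1 Introduction

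Non-normal modal logics assume of the modality only that equivalent formulas are interchangeable in its scope. Every further principle can be adopted or rejected separately, which makes these logics useful for describing agents with limited reasoning power, or conflicting obligations [2, 13]. The three principles that make up the normal logic **K** are monotonicity (M), closure under conjunction (C) and necessitation (N). Their combinations form the *classical cube*.

The accepted picture of the complexity of these logics is due to Vardi [15]: satisfiability is in NP without C, and in PSPACE with it. Dalmonte, Lellmann, Olivetti and Pimentel [4] obtain these bounds from hypersequent calculi, for the cube extended with T, P, D and the rules $RD_n^+$. They also extract finite countermodels from failed proofs.

This picture has two gaps. The first concerns lower bounds. Vardi singled out C as the cause of the jump from NP to PSPACE, and PSPACE-completeness is sometimes quoted as part of his theorem [6]. However, Ladner's hardness proof [10] depends on M, and we know of no proof for **EC** or **ECN**. We refer to the PSPACE-hardness of the non-monotonic logics with C as *Vardi's conjecture*.

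The second gap concerns axioms with nested modalities. The treatment of 4, 5 and B, especially without M, is the first open problem of [4]. Sequent calculi for some logics of this kind are studied in [7, 11], and the finite model property for some logics with 4 in [9]. Axiom B is peculiar, since together with M it already implies normality [8]. Its non-normal theory is therefore entirely non-monotonic. To our knowledge, even the decidability of **ECB** has not been established.

In this work we prove Vardi's conjecture and classify the logics of [4], with and without B. One logic, **ECDB**, is left open: for it we prove only PSPACE-hardness. The main finding is that **ECB** and **ECNB** are decidable and 2EXPTIME-complete. This is in sharp contrast with their neighbours. Removing C gives a coNP-complete logic, while removing B, or adding any of M, P and T, gives a PSPACE-complete one. Thus the NP/PSPACE picture fails for a logic with just two standard axioms.

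Our main tool is a semantics of *edges labelled by sets of worlds*. It rests on the familiar presentation of an intersection-closed family by Horn implications. In this semantics, B requires an edge to be answered either by an edge in the opposite direction or by a third world, which we call a *delegate*. The upper bounds come from limiting the interaction between delegates. The lower bound comes from chains of delegates, along which an exponentially long tape can be copied and modified. We also use three known techniques: Ladner's encoding of quantifier trees [10], Pratt's elimination method [14], and Vardi's selection of worlds that separate truth sets [15].

Section 2 introduces the logics and states the classification. Section 3 presents the semantics, and Section 4 proves Vardi's conjecture. In Section 5 we construct countermodels and decision procedures for the logics with B. Section 6 proves the 2EXPTIME lower bound, and Section 7 discusses consequences for proof theory.

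## 2 The axiom systems

Formulas are built from propositional variables by the Boolean connectives and $\Box$, and $\Diamond A$ abbreviates $\neg\Box\neg A$. A *logic* contains the tautologies and is closed under substitution, modus ponens, and the rule that infers $\Box A\leftrightarrow\Box A'$ from $A\leftrightarrow A'$. The least logic is **E**. We consider the following axioms.

| | | | |
|---|---|---|---|
| M | $\Box(A\wedge A')\to\Box A$ | P | $\neg\Box\bot$ |
| C | $\Box A\wedge\Box A'\to\Box(A\wedge A')$ | B | $\neg A\to\Box\neg\Box A$ |
| N | $\Box\top$ | 4 | $\Box A\to\Box\Box A$ |
| T | $\Box A\to A$ | 5 | $\neg\Box A\to\Box\neg\Box A$ |
| D | $\neg(\Box A\wedge\Box\neg A)$ | | |

Our form of B is equivalent to $A\to\Box\Diamond A$. For $n\ge1$, the rule $RD_n^+$ infers $\neg(\Box A_1\wedge\dots\wedge\Box A_n)$ from $\neg(A_1\wedge\dots\wedge A_n)$.

**Definition 2.1.** A *system* is an extension of **E** by finitely many of M, C, N, T, P, D, B and the rules $RD_n^+$. It is named by listing its axioms, and it *has* those on the list.

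**Proposition 2.2.** The systems with M and B are **KB**, **KDB** and **KTB**. The systems with C and B but without M are **ECB**, **ECNB**, **ECDB**, **ECPB** and **ECTB**. The last two prove N.

*Proof.* Under M, both $\Box$ and $\Diamond$ are monotone, and B gives $A\to\Box\Diamond A$ and $\Diamond\Box A\to A$. Hence $\Box$ is a right adjoint and preserves finite conjunctions (cf. [8]). For the remaining claims, P follows from T, from each $RD_n^+$, and from N together with D. Conversely, C and P give D and every $RD_n^+$. Finally, P and the instance $A=\bot$ of B give N. ∎

**Theorem 2.3 (Classification).** Every system other than **ECDB** has the finite model property with respect to neighbourhood frames. Its derivability problem is

1. coNP-complete, if it has neither C nor both of M and B;
2. 2EXPTIME-complete, if it is **ECB** or **ECNB**;
3. PSPACE-complete, in all remaining cases.

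Some parts of this theorem are known. For systems without B, the finite model property and the upper bounds are in [15] and [4, Sections 5 and 6]. The logics **KB**, **KDB** and **KTB** have the finite model property and are PSPACE-complete [2, 3, 12]. Every system is conservative over propositional logic, and so is coNP-hard. The remaining parts are Theorem 4.1, Corollary 4.2, and Theorems 5.4, 5.8, 5.9 and 6.6.

## 3 Semantics

We use algebras to draw consequences from the axioms, and frames to build models.

An *algebra* is a Boolean algebra with an arbitrary unary operation $\Box$. It is an $L$-algebra if it validates the logic $L$. The *Lindenbaum algebra* of $L$ consists of the formulas modulo provable equivalence. Once a valuation is fixed, we identify formulas with their values. A *point* of an algebra is an ultrafilter.

**Definition 3.1.** Let $w,v$ be points and $r$ an element of an algebra. An *$r$-neighbourhood* of $w$ is an element $a\ge r$ with $\Box a\in w$. We call $v$ an *$r$-successor* of $w$, and write $w\to_r v$, if $v$ contains every $r$-neighbourhood of $w$. We put
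$$\mathrm{Ex}(r,X):=\neg\Box r\wedge\Box(r\vee X).$$

**Lemma 3.2.** Statements (a)–(c) hold in every **EC**-algebra, and (d), (e) hold in every **ECB**-algebra.

- **(a)** If $r\le r'$ and $w\to_r v$, then $w\to_{r'}v$.
- **(b)** If $w$ has an $r$-neighbourhood and all its $r$-successors contain $X$, then $w$ has an $r$-neighbourhood below $X$.
- **(c)** If $\mathrm{Ex}(r,X)\in w$, then some $r$-successor of $w$ contains $\neg r\wedge X$. In particular, $w$ has no $r$-neighbourhood below $\neg X$.
- **(d)** If $w\to_r v$, $\Box a\in v$ and $r\wedge\Box a=\bot$, then $a\in w$.
- **(e)** Suppose that $w\to_r v$ and not $v\to_\pi w$. Then for every $\pi$-neighbourhood $a$ of $v$, some point containing $r$ has a $\pi$-neighbourhood below $a$.

*Proof.* (a) is immediate.

(b) By C, the $r$-neighbourhoods of $w$ are closed under binary meets. If none is below $X$, then together with $\neg X$ they extend to a point, contrary to the assumption.

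(c) If all $r$-successors contained $r$, then (b) would give $\Box r\in w$. A successor omitting $r$ contains $r\vee X$, and hence $X$.

(d) If $\neg a\in w$, then by B the element $\neg\Box a$ is an $r$-neighbourhood of $w$. It therefore belongs to $v$, a contradiction.

(e) Choose a $\pi$-neighbourhood $a_0\notin w$ of $v$. By C and (d), $r\wedge\Box(a\wedge a_0)\ne\bot$. Take a point containing this element. ∎

A *neighbourhood frame* is a non-empty set $W$ with a family $\mathcal N(w)\subseteq\mathcal P(W)$ for each $w\in W$. Formulas are evaluated in the algebra $\mathcal P(W)$, where $\Box a=\{w\mid a\in\mathcal N(w)\}$.

**Definition 3.3.** An *edge frame* is a non-empty set $W$ with a set of *edges* $(w,r,v)$. The *source* $w$ is in $W$, the *label* $r$ is a subset of $W$, and the *target* $v$ is in $W\cup\{*\}$, where $*\notin W$. A set $a\subseteq W$ *triggers* the edge if $r\subseteq a$.

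We put $a\in\mathcal N(w)$ if $a$ contains the targets of all the edges from $w$ that it triggers. By convention, $\mathcal N(*)=\mathcal P(W)$.

**Lemma 3.4.** Every edge frame validates C. It validates N if $*$ is not a target, P if every world has an edge labelled $\emptyset$, and T if it contains all the loops $(w,\emptyset,w)$. It validates B if every edge $(w,r,v)$ satisfies the following condition:

> (♭) for each $a\in\mathcal N(v)$ with $w\notin a$, there is a *delegate* $u\in r$ with $a\in\mathcal N(u)$.

An edge $(w,\emptyset,v)$ satisfies (♭) whenever $(v,\emptyset,w)$ is also an edge.

*Proof.* Only the claim about B needs an argument. Let $w\notin a$, and suppose that $W\setminus\Box a$ triggers $(w,r,v)$. Then no $u\in r$ has $a\in\mathcal N(u)$. By (♭), $a\notin\mathcal N(v)$, so $v\in W\setminus\Box a$. Hence $W\setminus\Box a\in\mathcal N(w)$. ∎

## 4 The cost of axiom C

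Let $L_{\max}$ be the extension of **E** by C, N, T, 4, 5 and B. It includes every system without M. Adding M to it gives **S5**, which is coNP-complete [10].

**Theorem 4.1.** Every logic between **EC** and $L_{\max}$ is PSPACE-hard.

*Proof.* Let $Q_1x_1\dots Q_nx_n\,\theta$ be a closed quantified Boolean formula. Write $x^1$ for $x$ and $x^0$ for $\neg x$. Take fresh variables $r_{i,0},r_{i,1}$ and put $r_i=r_{i,0}\vee r_{i,1}$. Define $\varphi_n=\theta$ and
$$\varphi_{i-1}=\Box(r_i\vee\varphi_i)\ \wedge\bigwedge_{j<i,\ c\in\{0,1\}}\big(x_j^c\to\Box(r_i\vee x_j^c)\big)\ \wedge\ (X_{i,0}\circ_i X_{i,1}).$$
Here $X_{i,c}=\mathrm{Ex}(r_{i,c},\neg r_i\wedge x_i^c)$, and $\circ_i$ is $\wedge$ if $Q_i=\forall$ and $\vee$ otherwise. The formula $\varphi_0$ has polynomial size. It suffices to prove two implications.

*If $\varphi_0$ is **EC**-consistent, the quantified formula is true.* Suppose that a point $w$ contains $\varphi_{i-1}$ and $X_{i,c}$. By Lemma 3.2(c), it has an $r_{i,c}$-successor containing $x_i^c$. This successor contains $\varphi_i$ and agrees with $w$ on $x_1,\dots,x_{i-1}$. By downward induction on $i$, the values of $x_1,\dots,x_i$ at any point containing $\varphi_i$ make $Q_{i+1}x_{i+1}\dots Q_nx_n\,\theta$ true.

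*If the quantified formula is true, $\varphi_0$ is $L_{\max}$-consistent.* Choose a tree $S\subseteq\{0,1\}^{\le n}$ whose words of length $n$ satisfy $\theta$, and in which a word of length $i-1$ has two children if $Q_i=\forall$ and one otherwise. Take two worlds $\sigma,\sigma'$ for every $\sigma\in S$. Let $x_j$ be true at $\sigma$ when the $j$th letter of $\sigma$ is 1, and put
$$r_{i,c}=\{\sigma,\sigma'\mid |\sigma|=i-1\}\ \cup\ \{(\sigma c)'\mid |\sigma|=i-1,\ \sigma c\in S\}.$$
Both $\sigma$ and $\sigma'$ have edges labelled $\emptyset$ to $\sigma$ and to $\sigma'$. If $|\sigma|=i-1$, both also have an edge labelled $r_{i,c}$ to each child $\sigma c$.

This frame validates C, N and T. Every set $\Box a$ is a union of pairs $\{\sigma,\sigma'\}$. Any union of such pairs is a neighbourhood of each of its members: if it includes $r_{i,c}$, then it contains $(\sigma c)'$ and hence $\sigma c$. So 4 and 5 are valid, and B follows from T and 5.

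We show by downward induction that $\sigma$ satisfies $\varphi_{|\sigma|}$. Let $|\sigma|=i-1$. The set $r_i\vee\varphi_i$ contains all targets of edges from $\sigma$. So does $r_i\vee x_j^c$ whenever $j<i$ and $x_j^c$ holds at $\sigma$.

Now let $\sigma c$ be a child of $\sigma$. Since $\sigma c\notin r_{i,c}$, we have $r_{i,c}\notin\mathcal N(\sigma)$. The set $r_{i,c}\vee(\neg r_i\wedge x_i^c)$ contains $\sigma$, $\sigma'$ and $\sigma c$. If there is a second child, this set omits its primed copy, and so does not trigger the edge to it. Thus $X_{i,c}$ holds at $\sigma$. ∎

**Corollary 4.2.** Every system with C is PSPACE-hard.

*Proof.* By Theorem 4.1 and [3], only the systems with M and without B remain. They lie between **EMC** and **S4**. Ladner [10] maps a quantified Boolean formula to a formula $\psi$ that is **S4**-consistent if the former is true, and **K**-inconsistent otherwise.

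Conjoin to $\psi$ the formulas $\Box^k\top$ for all $k$ up to its modal depth. The logic **EMC** is complete for Kripke models with non-normal worlds, at which all boxed formulas fail [5]. The added conjuncts ensure that $\psi$ is evaluated in such a model as in an ordinary Kripke model. So the new formula is **EMC**-inconsistent whenever $\psi$ is **K**-inconsistent. ∎

## 5 Countermodels and decision procedures

Fix a formula $\varphi$, let $\Sigma$ be its set of subformulas, and let $n=|\Sigma|$. We decide whether $\varphi$ is consistent and, if it is, construct a finite model. Applied to a negated formula, this gives a countermodel.

A *type* is a subset of $\Sigma$ that respects the Boolean connectives. It *meets* $r\subseteq\Sigma$ if it intersects $r$, and *misses* $r$ otherwise. In an algebra, $r$ stands for its disjunction. For a type $t$, let $\hat t$ be the conjunction of its members and of the negations of its non-members.

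When worlds carry types, we apply this terminology to the worlds themselves. We write $|r|$ for the set of worlds meeting $r$, and $|A|$ for $|\{A\}|$.

### The logics ECB and ECNB

The idea is to use two kinds of worlds. Witnesses for false boxed formulas are of the first kind, and delegates are of the second. No edge joins two worlds of the second kind, so each of them has a description of exponential length.

**Definition 5.1.** A *skeleton* consists of

- a set $\mathcal T$ of types, called *primary* worlds, one of which contains $\varphi$;
- a disjoint set $\mathcal S$ of *secondary* worlds, each carrying a type from $\mathcal T$;
- for every $r\subseteq\Sigma$, a relation $\leadsto_r$ on $\mathcal T\cup\mathcal S\cup\{*\}$ containing no pair from $\mathcal S\times\mathcal S$.

The element $*$ contains no formula. We require the following, where $x\in\mathcal T\cup\mathcal S$.

- **(S1)** The relation $\leadsto_r$ increases with $r$, and $*\leadsto_r y$ if and only if $y$ meets $r$.
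- **(S2)** If $\Box A\in x$, $x\leadsto_r y$, and every type in $\mathcal T$ meeting $r$ contains $A$, then $A\in y$.
- **(S3)** If $\Box A\in\Sigma$ and $\Box A\notin x$, then $x\leadsto_{\{A\}}y$ for some $y\in\mathcal T\cup\{*\}$ with $A\notin y$.
- **(S4)** If $x\leadsto_r y$ and not $y\leadsto_\pi x$, then there is $u\in\mathcal S$ meeting $r$ such that, for all $z$, $u\leadsto_\pi z$ implies $y\leadsto_\pi z$.

A skeleton for **ECNB** must in addition have no pair $x\leadsto_r *$.

**Lemma 5.2.** Let $L$ be **ECB** or **ECNB**. A skeleton for $L$ gives a model of $\varphi$ on an $L$-frame with worlds $\mathcal T\cup\mathcal S$.

*Proof.* Take the edge $(x,|r|,y)$ whenever $x\ne *$ and $x\leadsto_r y$, and evaluate variables according to the types. By induction, the truth set of each $A\in\Sigma$ is $|A|$. The two directions of the modal case are (S2) and (S3).

To check (♭), let $x\leadsto_r y$, $a\in\mathcal N(y)$ and $x\notin a$. Put $\pi=\{A\in\Sigma\mid |A|\subseteq a\}$. Every $z$ with $y\leadsto_\pi z$ lies in $a$; for $y=*$ this follows from (S1). In particular $y\leadsto_\pi x$ fails, so (S4) provides $u\in|r|$. If $u\leadsto_{r'}z$ and $|r'|\subseteq a$, then $r'\subseteq\pi$. Hence $u\leadsto_\pi z$, so $y\leadsto_\pi z$, and so $z\in a$. Thus $a\in\mathcal N(u)$. ∎

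**Lemma 5.3.** Let $L$ be **ECB** or **ECNB**. If $\varphi$ is $L$-consistent, there is a skeleton for $L$.

*Proof.* Work in the Lindenbaum algebra. Let $\mathcal T$ consist of the types $t$ with $\hat t\ne\bot$. For every nonzero element below some $\hat t$, take a secondary world $u$ of type $t$, and denote that element by $\hat u$. Put $\hat *=\bot$. For $x,y$ not both secondary, define
$$x\leadsto_r y\quad\text{iff}\quad a\wedge\hat y\ne\bot\ \text{ for every } a\ge r\text{ with }\hat x\le\Box a .$$
Condition (S1) is immediate, and (S2) follows by taking $a=A$. Under N, taking $a=\top$ excludes $x\leadsto_r*$.

Suppose that (S3) fails. For every $y\in\mathcal T\cup\{*\}$ omitting $A$, choose $a_y\ge A$ with $\hat x\le\Box a_y$ and $a_y\wedge\hat y=\bot$. This finite family is non-empty, and its meet is $A$. By C we get $\hat x\le\Box A$, a contradiction.

For (S4), the failure of $y\leadsto_\pi x$ is witnessed by an element of the algebra. So is each failure of $y\leadsto_\pi z$ with $z\in\mathcal T\cup\{*\}$. Let $a$ be the meet of these finitely many witnesses. Then $a\ge\pi$, $\hat y\le\Box a$, and $a$ is disjoint from $\hat x$ and from each such $\hat z$.

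By B, $\hat x\le\neg a\le\Box\neg\Box a$. Since $x\leadsto_r y$ and $\neg\Box a\wedge\hat y=\bot$, we cannot have $r\le\neg\Box a$. So there is a secondary world $u$ with $\hat u=\hat t\wedge\Box a$ for some type $t$ meeting $r$. If $u\leadsto_\pi z$, then $z\in\mathcal T\cup\{*\}$ and $a\wedge\hat z\ne\bot$. By the choice of $a$, we get $y\leadsto_\pi z$. ∎

**Theorem 5.4.** The logics **ECB** and **ECNB** are in 2EXPTIME. Every consistent formula with $n$ subformulas has a model with $2^{2^{O(n)}}$ worlds.

*Proof.* The *description* of a secondary world consists of its type and its relations to and from $\mathcal T\cup\{*\}$. It has $2^{O(n)}$ bits. Keeping one world for each description preserves (S1)–(S4), which gives the bound on models.

To find a skeleton, try all $2^{2^{O(n)}}$ choices of $\mathcal T$ and of the relations on $\mathcal T\cup\{*\}$. For each choice, start with all descriptions that satisfy the instances of (S1)–(S3) involving them, and the additional condition in the case of **ECNB**. Repeatedly delete a description that occurs as $x$ or $y$ in a failed instance of (S4). Accept if the final structure is a skeleton.

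Each instance of a condition involves at most one secondary world, apart from the world $u$ that (S4) requires to exist. Hence no description belonging to a skeleton with the chosen primary part is ever deleted. The procedure is therefore correct, and it takes time $2^{2^{O(n)}}$. ∎

### The logics ECPB and ECTB

Write $R$ for the relation $\to_\bot$ on the points of the Lindenbaum algebra. It is symmetric by Lemma 3.2(d) and serial by Lemma 3.2(c). Under T it is reflexive. Seriality will let us replace reverse edges by delegates, and so construct models by recursion on modal depth. We call the two logics *case P* and *case T*.

Let $\Sigma_d$ consist of the members of $\Sigma$ of modal depth at most $d$, with $\Sigma_{-1}=\emptyset$. A type of *rank* $d$, or *$d$-type*, is a type over $\Sigma_d$. In case T it must contain $A$ whenever it contains $\Box A$. Write $t\sim t'$ if $\Box A\in t$ implies $A\in t'$, and $\Box A\in t'$ implies $A\in t$.

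**Definition 5.5.** We define predicates $\mathrm{Sat}(t)$ and $\mathrm{Link}_d(w,r,v)$ on types by simultaneous recursion. The latter requires
$$\emptyset\ne r\subseteq\Sigma_d,\qquad \mathrm{rk}\,v\in\{d,d+1\},\qquad d<\mathrm{rk}\,w\le\mathrm{rk}\,v+1.$$

A *$k$-expansion* of a type $u$ with *core* $c\subseteq\Sigma$ assigns to each $A\in c$ with $\Box A\in\Sigma_{\mathrm{rk}\,u}\setminus u$ a $k$-type $z_A$ such that $A\notin z_A$ and $\mathrm{Link}_{\mathrm{rk}\,u-1}(u,\{A\},z_A)$.

$\mathrm{Sat}(t)$ holds if $t$ has rank 0, or if $t$ has rank $k+1$ and has a $k$-expansion with a core $t^*$ as follows. In case T, $t^*=t$. In case P, $t^*$ is a $k$-type with $\mathrm{Sat}(t^*)$ and $t\sim t^*$.

$\mathrm{Link}_d(w,r,v)$ holds if the following conditions do.

- **(L1)** $\mathrm{Sat}(v)$.
- **(L2)** For each $\Box A\in w$ with $A\notin v$, there is a type $t$ of the same rank as $v$ that meets $r$, omits $A$, and satisfies $\mathrm{Sat}(t)$.
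- **(L3)** For each $\pi\subseteq\Sigma_{d-1}$ missed by $w$, there are a $d$-type $u$ meeting $r$ and a $d$-expansion of $u$, with core $u^*$, such that $\mathrm{Link}_{d-1}(v,\pi,z_A)$ for each of its members $z_A$ with $A\in\pi$. Moreover:
  - in case P, $u^*$ is a $d$-type with $\mathrm{Sat}(u^*)$ and $u\sim u^*$, and either $u^*\sim v$ or $\mathrm{Link}_{d-1}(v,\pi,u^*)$;
  - in case T, if $v$ misses $\pi$, then $u\sim v$ and $u^*=u\cap v$;
  - in case T, if $v$ meets $\pi$, then $u^*=u$, and if in addition $u$ misses $\pi$, then $\mathrm{Link}_{d-1}(v,\pi,u)$.

Give $\mathrm{Sat}$ at rank $k$ the weight $3k$. Give $\mathrm{Link}_d$ the weight $3d+2$ if $\mathrm{rk}\,v=d$, and $3d+4$ otherwise. Every recursive call decreases the weight, so the definition is well founded.

**Lemma 5.6.** The $k$-type of every point satisfies $\mathrm{Sat}$.

*Proof.* We prove the lemma by induction on the weight, together with the following statement:

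> (†) Suppose that $w\to_r v$ and that $r$ holds at a point $w^*$ with $wRw^*$, where $w^*=w$ in case T. Then $\mathrm{Link}_d$ holds of $r$ and the types of $w$ and $v$, for all admissible ranks.

Let $u$ be a point and $uRu^*$, with $u^*=u$ in case T. If $\neg\Box A\in u$, then N and Lemma 3.2(c) give an $A$-successor of $u$ omitting $A$. If $A\in u^*$, then (†) applies to this successor. Hence the types of successors of $u$ provide expansions for any core contained in $u^*$. This proves the step for $\mathrm{Sat}$.

Consider (†). Condition (L1) is the induction hypothesis. In the situation of (L2) we have $r\not\le A$, so some point contains $r\wedge\neg A$.

For (L3), call a $d$-type *$\pi$-available* if it is the type of a $\pi$-successor of $v$. We claim that, for each $\pi$ missed by $w$, there are points $u\ni r$ and $u^*$, with $uRu^*$ and with $u^*=u$ in case T, such that

- the type of $u^*$ is $\pi$-available; and
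- either $u^*$ misses $\pi$, or the types of all $\pi$-successors of $u$ are $\pi$-available.

If $v\to_\pi w$, take $u=w^*$ and $u^*=w$. Otherwise, by Lemma 3.2(b), $v$ has a $\pi$-neighbourhood below the join of the $\pi$-available types. By Lemma 3.2(e), so does some point $u\ni r$. Every $R$-successor of $u$ is a $\pi$-successor, so any admissible choice of $u^*$ proves the claim.

Now fix $\pi$. First apply the claim to $\emptyset$, obtaining $u_0$ and $u_0^*$. The type of $u_0^*$ is realised by an $R$-successor of $v$, so it is related by $\sim$ to the type of $v$. If $u_0^*$ misses $\pi$ in case P, or $v$ misses $\pi$ in case T, then $u_0$ satisfies (L3), with a core disjoint from $\pi$.

Otherwise $\pi$ holds at an $R$-successor of $v$, which in case T is $v$ itself. Then (†) gives $\mathrm{Link}_{d-1}(v,\pi,z)$ for all $\pi$-available types $z$. So the claim applied to $\pi$ gives (L3). ∎

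**Lemma 5.7.** If $\mathrm{Sat}(t)$, then $t$ is realised in a finite frame for the logic.

*Proof.* Unfold a successful evaluation of $\mathrm{Sat}(t)$. Create a world for $t$, and a fresh world whenever a type is chosen. Each call $\mathrm{Link}_d(w,r,v)$ contributes the edge $(w,|r|,v)$, where $|r|$ is computed in the final set of worlds. Each use of $\sim$ contributes edges labelled $\emptyset$ in both directions. In case T, add loops at all worlds. In case P, add loops at the worlds of rank 0 on which $\mathrm{Sat}$ is called. Evaluate variables according to the types. The frame validates C, and P or T respectively.

We show by induction on $A$ that, whenever $A\in\Sigma_{\mathrm{rk}\,x}$, the world $x$ satisfies $A$ if and only if $A\in x$.

Suppose that $\Box A\in x$. The targets of the $\emptyset$-edges from $x$ contain $A$. By (L2), every other edge from $x$ has a target containing $A$, or has in its label a world falsifying $A$. So $\Box A$ is true at $x$.

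Suppose that $\Box A\notin x$. The world $x$ has received an expansion. If $A$ is in its core, the edge to $z_A$ falsifies $\Box A$. If not, an $\emptyset$-edge from $x$ leads to a world falsifying $A$.

It remains to check (♭) for an edge contributed by $\mathrm{Link}_d(w,r,v)$. Let $a\in\mathcal N(v)$ and $w\notin a$. Put $\pi=\{A\in\Sigma_{d-1}\mid |A|\subseteq a\}$. Then $w$ misses $\pi$. We show that the world $u$ created for $\pi$ in (L3) is a delegate.

An edge of its expansion is triggered only if $A\in\pi$, and then the edge $(v,|\pi|,z_A)$ gives $z_A\in a$. In case P, the only other edge from $u$ leads to $u^*$, which is in $a$ by (L3). In case T, each alternative of (L3) gives $u\in a$, which takes care of the loop. The other edges from $u$ are as follows.

- If $v$ misses $\pi$, the only other edge leads to $v$. By the loop at $v$, we have $v\in a$.
- If both $v$ and $u$ meet $\pi$, there are no other edges.
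- Otherwise there are the edges from $u$ created within $\mathrm{Link}_{d-1}(v,\pi,u)$. Those created by $\sim$ lead to worlds meeting $\pi$, which are in $a$. The rest have labels $|r'|$ with $r'\subseteq\Sigma_{d-1}$ met by $u$. Since $u$ misses $\pi$, they are not triggered.

Thus $a\in\mathcal N(u)$ in all cases. ∎

**Theorem 5.8.** The logics **ECPB** and **ECTB** have the finite model property and are in PSPACE.

*Proof.* Let $k$ be the modal depth of $\varphi$. By Lemmas 5.6 and 5.7, $\varphi$ is consistent if and only if some $k$-type containing it satisfies $\mathrm{Sat}$, and it then has a finite model. The recursion has depth $O(n)$, and each step quantifies over objects of polynomial size. It can therefore be evaluated in alternating polynomial time, which equals PSPACE [1]. ∎

### Logics without axiom C

**Theorem 5.9.** Every system with B and without M and C has the finite model property and is in coNP.

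*Proof.* Add P to the list of axioms if it is derivable. By the proof of Proposition 2.2, the only system under consideration with D and without P is then **EDB**.

Write $\bar a$ for $W\setminus a$. A *table* consists of a finite set $W$, a family $\mathcal G\subseteq\mathcal P(W)$ containing $\emptyset$ and $W$, and a map $\Box:\mathcal G\to\mathcal P(W)$ such that $\overline{\Box a}\in\mathcal G$ for all $a\in\mathcal G$. It must satisfy every instance of the axioms and of the rules $RD_k^+$ of the system in which all arguments of $\Box$ belong to $\mathcal G$. For **EDB** we also require that $\Box a=W$ imply $a\subseteq\Box W$. These conditions can be checked in polynomial time, so it suffices to prove two claims.

*A consistent $\varphi$ can be evaluated, and is true at some world, in a table of polynomial size.*

In the Lindenbaum algebra put $g(a)=\neg\Box a$, so that B says $g(g(a))\le a$. Let $G_0=F_0$ consist of $\bot$, $\top$ and the values of the subformulas of $\varphi$. Put
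$$F_{k+1}=g[F_k]\setminus G_k,\qquad G_{k+1}=G_k\cup F_{k+1}.$$
The sizes of the $F_k$ do not increase. So for some $k\le|G_0|$, the map $g$ is a bijection from $F_k$ onto $F_{k+1}$. Define $g'$ on $G_{k+1}$ to be $g$ on $G_k$ and the inverse of this bijection on $F_{k+1}$. Then $g'(g'(a))\le a$ and $g'(a)\ge g(a)$ for all $a\in G_{k+1}$.

The operation $\Box'a=\neg g'(a)$ therefore satisfies B. It agrees with $\Box$ on $G_0$, which preserves N and the value of $\varphi$. It satisfies $\Box'a\le\Box a$, which preserves T, P, D and the rules. Under D, if $\Box'a=\top$, then $\Box\neg a=\bot$, and B gives $a\le\Box\top$.

Fix $m\ge2$ bounding the indices of the rules of the system. Choose a point in every nonzero meet of at most $m$ elements, each belonging to $G_{k+1}$ or having its complement there. Let $W$ be the set of chosen points. Restricting the elements of $G_{k+1}$ and the operation $\Box'$ to $W$ gives the required table.

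*Every table extends to a finite frame for the system, possibly after duplicating worlds.*

Except for **EDB**, put $\Box a=\Box\emptyset$ for all $a\notin\mathcal G$. Axiom B holds at such $a$, because $\Box\overline{\Box\emptyset}=W$. If the system has T, P, D or one of the rules, then $\Box\emptyset=\emptyset$, so these are preserved too.

For **EDB**, replace each world by $2|\mathcal G|+3$ copies. Consider each $a\notin\mathcal G$ with $\bar a\in\mathcal G$. If $\Box\bar a=W$, put $\Box a=\emptyset$; then B holds at $a$ by the extra condition. Otherwise choose distinct, previously unused singletons $c\subseteq\overline{\Box\bar a}$ and $e\subseteq a$, and put
$$\Box a=c,\qquad \Box c=e,\qquad\Box e=c,\qquad\Box\bar c=\bar e,\qquad\Box\bar e=\bar c.$$
Axiom B holds at $a$ because $\bar a\subseteq\bar e=\Box\bar c$, and it holds with equality at the other four sets. Complementary sets receive disjoint values, so D holds.

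The sets still without a value are closed under complement. For them put $\Box a=\bar a$, which satisfies both B and D. ∎

## 6 A doubly exponential lower bound

We simulate alternating machines with exponentially long tapes. A configuration is represented by a point, and its tape by an upper bound on one of the neighbourhoods of that point. By Lemma 3.2(e), such a bound is inherited by a delegate, which represents the next configuration. To update the tape, we make an edge travel back and forth between a configuration and a tape cell, comparing their addresses one bit at a time.

### Machines

A *machine* consists of a number $n\ge1$ in unary, a finite set of states with an initial state $s_{\mathrm{init}}$, and a set of instructions. Each state $s$ has a parity $\varepsilon(s)\in\{0,1\}$. An *instruction* is a tuple $(s,c,c',\delta,s_0,s_1)$, where $c,c'$ are bits, $\delta=\pm1$, and $s_0,s_1$ have parity $1-\varepsilon(s)$.

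A *configuration* is a triple $(s,h,t)$ with $h\in\mathbb Z/2^n$ and $t:\mathbb Z/2^n\to\{0,1\}$. The instruction above applies to it if $t(h)=c$. It yields the two configurations $(s_i,h',t')$, where $h'=h+\delta$, and $t'$ is $t$ with the value at $h$ set to $c'$. Note that $h'\ne h$.

A *run* is an infinite binary tree of configurations, with root $(s_{\mathrm{init}},0,0\cdots0)$, in which the children of each node arise from one instruction.

The existence of a run is 2EXPTIME-hard. Indeed, 2EXPTIME equals alternating exponential space [1]. Given a halting alternating machine and an input, code the tape in binary and write the input using the finite control. Represent existential branching by the choice of an instruction, and universal branching by $s_0,s_1$. Let accepting states move forever, and give rejecting states no instruction. Doubling the states provides the parities.

### Reversing edges

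Fix a machine. We use the following *names*, where $e,c\in\{0,1\}$, $s$ is a state, and $\kappa\in\{\mathsf{prog},\mathsf{head},\mathsf{tape}\}$:
$$m_{e,j}\ \ (0\le j\le n),\qquad m_{e,j,c}\ \ (1\le j\le n),\qquad \tau_\kappa,\qquad\rho,\qquad q_s.$$
Put $m_e=m_{e,0}$, $\mathrm{in}(s)=m_{\varepsilon(s)}$ and $\mathrm{out}(s)=m_{1-\varepsilon(s)}$. Let $\Pi$ be the set of pairs $(\lambda,\mu)$ of names in which $\mu$ is not one of the $\tau_\kappa$.

We fix pairwise incompatible, satisfiable conjunctions of literals, called *sorts*:
$$\mathsf o,\quad \mathsf i,\quad \mathsf b,\quad \mathsf z,\quad \mathsf{prog},\quad \mathsf{head},\quad \mathsf{tape},\quad \mathsf p_\lambda\ \text{ for each name }\lambda,\quad \mathsf y_{\lambda\mu}\ \text{ for }(\lambda,\mu)\in\Pi.$$
We also use variables $d,x_0,\dots,x_n$ that do not occur in the sorts. The *value* of a point is given by $x_0$, and its *address* by $x_1,\dots,x_n$. Define
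$$\beta=\mathsf b\wedge\mathrm{Ex}(\bot,\mathsf o)\wedge\mathrm{Ex}(\mathsf o\vee\mathsf i,\mathsf b),\qquad \lambda^\circ=\mathsf p_\lambda\wedge\mathrm{Ex}(\beta,\mathsf z),$$
$$[\lambda]X=\Box\big(\beta\vee\lambda^\circ\vee(\neg d\wedge X)\big).$$

In the expressions $\to_\lambda$, "$\lambda$-successor" and "$\lambda$-neighbourhood", the name $\lambda$ stands for the formula $\beta\vee\lambda^\circ$. Thus, if $[\lambda]X\in w$, $w\to_\lambda v$, and $v$ is of neither sort $\mathsf b$ nor sort $\mathsf p_\lambda$, then $X\in v$.

For $(\lambda,\mu)\in\Pi$ and a formula $A$, put
$$
\begin{aligned}
J(\lambda,\mu,A)&=\Box\Big(\mathsf o\vee\mathsf i\vee\big(\neg\mathsf b\wedge(\mathsf p_\lambda\to A\vee\mathrm{Ex}(\mu^\circ,\mathsf y_{\lambda\mu}))\big)\Big),\\
\mathrm{Turn}(\lambda,\mu,A)&=[\mu]\big(\neg\mathsf o\wedge\neg\mathsf y_{\lambda\mu}\wedge(\mathsf z\to J(\lambda,\mu,A))\big),\\
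\mathrm{Rev}(\lambda,\mu)&=\mathrm{Turn}(\lambda,\mu,\bot).
\end{aligned}
$$

The next lemma is the key to the reduction. All names stand for formulas of the same modal depth, so it can be applied indefinitely.

**Lemma 6.1.** In an **ECB**-algebra, let $w\to_\lambda v$ and $\mathrm{Turn}(\lambda,\mu,A)\in v$. Then one of the following holds:

- $v\to_\mu w$;
- for every $\mu$-neighbourhood $a$ of $v$, some point containing $\mathsf p_\lambda\wedge A$ has a $\mu$-neighbourhood below $a$.

In particular, $w\to_\lambda v$ and $\mathrm{Rev}(\lambda,\mu)\in v$ imply $v\to_\mu w$.

*Proof.* Write $J=\Box Y$ for $J(\lambda,\mu,A)$, and let $K=\neg\mathsf o\wedge\neg\mathsf y_{\lambda\mu}\wedge(\mathsf z\to J)$. Since the sorts are incompatible, $\mathrm{Turn}(\lambda,\mu,A)$ gives $v$ a $\mu$-neighbourhood below $K$.

Suppose that $v\to_\mu w$ fails, and let $a$ be given. By C and Lemma 3.2(e), some point $u\ni\beta\vee\lambda^\circ$ has a $\mu$-neighbourhood $a'\le a\wedge K$. As $a'\le\neg\mathsf o$, Lemma 3.2(c) shows that $\mathrm{Ex}(\bot,\mathsf o)\notin u$. Hence $\beta\notin u$ and $\lambda^\circ\in u$.

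It follows that $u\to_\beta v'$ for some $v'$ of sort $\mathsf z$. Since $\beta\le a'$, the point $v'$ contains $a'$, and therefore $\Box Y$. Now $\mathsf o\vee\mathsf i\le Y\le\neg\mathsf b$, so $\beta\wedge\Box Y=\bot$ by Lemma 3.2(c). Lemma 3.2(d) gives $Y\in u$.

As $u$ has sort $\mathsf p_\lambda$, it contains $A$ or $\mathrm{Ex}(\mu^\circ,\mathsf y_{\lambda\mu})$. The latter is impossible, because $\mu^\circ\le a'\le\neg\mathsf y_{\lambda\mu}$. ∎

### The reduction

Points of sort $\mathsf{tape}$ and $\mathsf{head}$ record the tape and the head position. Points of sort $\mathsf{prog}$ carry the program. A configuration reads one point of each sort by means of the formula
$$\mathrm{Read}_s=\mathrm{Rev}(\rho,\mathrm{in}(s))\wedge\bigwedge_\kappa\Big(\mathrm{Ex}\big(\tau_\kappa^\circ,\ \kappa\wedge\mathrm{Rev}(\tau_\kappa,\rho)\big)\wedge\bigwedge_{0\le j\le n,\ \ell\in\{0,1\}}\big(x_j^\ell\to[\tau_\kappa](\kappa\to x_j^\ell)\big)\Big).$$

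Let $I=(s,c,c',\delta,s_0,s_1)$ be an instruction, with $\mathrm{out}(s)=m_e$. Let $\mathrm{Next}_j^\ell$ be a propositional formula of size $O(n)$ stating that adding $\delta$ to the address gives a number whose $j$th bit is $\ell$. The formula $\mathrm{Step}_I$ is the conjunction of the following, for $1\le j\le n$ and $\ell,i\in\{0,1\}$:

1. $x_0^c$;
2. $[m_e]\big(\mathsf{prog}\to\mathrm{Rev}(m_e,\rho)\big)$;
3. $\mathrm{Next}_j^\ell\to[m_e](\mathsf{head}\to x_j^\ell)$;
4. $[m_{e,j-1}]\big(\mathsf{tape}\wedge x_j^\ell\to\mathrm{Rev}(m_{e,j-1},m_{e,j,\ell})\big)$;
5. $x_j^\ell\to\mathrm{Rev}(m_{e,j,\ell},m_{e,j})\wedge\mathrm{Rev}(m_{e,j,1-\ell},\mathrm{in}(s))$;
6. $[m_{e,n}](\mathsf{tape}\to x_0^{c'})$;
7. $[\tau_{\mathsf{head}}]\big(\mathsf{head}\to\mathrm{Rev}(\tau_{\mathsf{head}},q_{s_i})\big)\wedge\mathrm{Turn}(q_{s_i},m_e,\mathrm{Read}_{s_i})$.

Finally, put
$$
\begin{aligned}
G&=\bigwedge_s\Big(\mathsf p_{q_s}\to\bigvee\{\mathrm{Step}_I\mid I\text{ starts with }s\}\Big),\\
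\mathrm{Mem}(h,t)&=(\mathsf{prog}\to[\rho]G)\wedge(\mathsf{head}\to\text{address}=h)\wedge\bigwedge_k\big(\mathsf{tape}\wedge\text{address}=k\to x_0^{t(k)}\big),\\
\Phi&=\mathsf p_{q_{s_{\mathrm{init}}}}\wedge\mathrm{Read}_{s_{\mathrm{init}}}\wedge[\mathrm{in}(s_{\mathrm{init}})]\,\mathrm{Mem}(0,0\cdots0).
\end{aligned}
$$
In $\Phi$, the last conjunct of $\mathrm{Mem}$ is written as $\mathsf{tape}\to\neg x_0$. The abbreviations are nested to bounded depth, so $\Phi$ can be computed in polynomial time.

**Lemma 6.2.** If $\Phi$ is nonzero in an **ECB**-algebra, the machine has a run.

*Proof.* Say that a point *represents* $(s,h,t)$ if it contains $\mathsf p_{q_s}\wedge\mathrm{Read}_s$ and has an $\mathrm{in}(s)$-neighbourhood below $\mathrm{Mem}(h,t)$. A point containing $\Phi$ represents the initial configuration. Let $u$ represent $(s,h,t)$. We find an applicable instruction both of whose results are represented.

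*Reading.* For each $\kappa$, the formula $\mathrm{Read}_s$ gives a $\tau_\kappa$-successor $v_\kappa$ of $u$ of sort $\kappa$, with the same address and value as $u$. Two applications of Lemma 6.1 give $v_\kappa\to_\rho u$ and then $u\to_{\mathrm{in}(s)}v_\kappa$. So each $v_\kappa$ contains $\mathrm{Mem}(h,t)$.

It follows that $u$ has address $h$ and value $t(h)$. Also $[\rho]G\in v_{\mathsf{prog}}$, so $G\in u$. Hence $u$ contains $\mathrm{Step}_I$ for some $I$ starting with $s$, and $I$ applies by (1). Let $(s_i,h',t')$ be its results, and let $m_e=\mathrm{out}(s)$.

*Writing.* We show that $u\to_{m_e}v$ implies $\mathrm{Mem}(h',t')\in v$. There are three sorts to consider.

If $v$ has sort $\mathsf{prog}$, then (2) gives $v\to_\rho u$. Hence $u\to_{\mathrm{in}(s)}v$, and so $[\rho]G\in v$.

If $v$ has sort $\mathsf{head}$, its address is $h'$ by (3).

Let $v$ have sort $\mathsf{tape}$ and address $k$. Suppose that $u\to_{m_{e,j-1}}v$, as is the case for $j=1$, and let $\ell$ be bit $j$ of $k$. By (4), $v\to_{m_{e,j,\ell}}u$. By (5), we get $u\to_{m_{e,j}}v$ if bit $j$ of $h$ is $\ell$, and $u\to_{\mathrm{in}(s)}v$ otherwise. If $k\ne h$, the second alternative eventually occurs, so $v$ has value $t(k)=t'(k)$. If $k=h$, we reach $u\to_{m_{e,n}}v$, so $v$ has value $c'$ by (6).

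By Lemma 3.2(b), $u$ has an $m_e$-neighbourhood $a\le\mathrm{Mem}(h',t')$.

*Branching.* By (7), $v_{\mathsf{head}}\to_{q_{s_i}}u$. The address of $v_{\mathsf{head}}$ is $h\ne h'$, so $u\to_{m_e}v_{\mathsf{head}}$ fails. Lemma 6.1, applied to the second conjunct of (7), gives a point containing $\mathsf p_{q_{s_i}}\wedge\mathrm{Read}_{s_i}$ with an $m_e$-neighbourhood below $a$. Since $m_e=\mathrm{in}(s_i)$, this point represents $(s_i,h',t')$. ∎

### A model from a run

Fix a run. We build an edge frame with four *special* worlds $o,i,b,z$, of the corresponding sorts, and the following *ordinary* worlds:

- a world $d_\lambda$ of sort $\mathsf p_\lambda$, for every name $\lambda$;
- a world $y_{\lambda\mu}$ of sort $\mathsf y_{\lambda\mu}$, for every $(\lambda,\mu)\in\Pi$;
- the *nodes* of the run, where a node with configuration $(s,h,t)$ has sort $\mathsf p_{q_s}$, address $h$ and value $t(h)$;
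- for every node $u$ and every $\kappa$, a *cell* $(u,\kappa)$ of sort $\kappa$, with the address and value of $u$.

The variable $d$ is true exactly at the worlds $d_\lambda$. Let $W_\lambda$ be the set of worlds of sort $\mathsf p_\lambda$. For a node $u$ with state $s$, write $\mathrm{in}(u)$ and $\mathrm{out}(u)$ for $\mathrm{in}(s)$ and $\mathrm{out}(s)$.

At each ordinary world we declare certain pairs of $\Pi$ *active*. In the table, $j$ ranges over $1,\dots,n$, and $\ell$ is bit $j$ of the address of the world.

| World | Active pairs |
|---|---|
| $d_\lambda$ | all pairs whose first component is not $\lambda$ |
| $y_{\lambda\mu}$ | none |
| $(u,\mathsf{prog})$ | $(\tau_{\mathsf{prog}},\rho)$, $(m_0,\rho)$, $(m_1,\rho)$ |
| $(u,\mathsf{head})$ | $(\tau_{\mathsf{head}},\rho)$, and $(\tau_{\mathsf{head}},q_s)$ for the states $s$ of the children of $u$ |
| $(u,\mathsf{tape})$ | $(\tau_{\mathsf{tape}},\rho)$, and $(m_{e,j-1},m_{e,j,\ell})$ for $e=0,1$ |
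| node $u$ with $\mathrm{out}(u)=m_e$ | $(\rho,\mathrm{in}(u))$, $(m_{e,j,\ell},m_{e,j})$, $(m_{e,j,1-\ell},\mathrm{in}(u))$, and $(q_s,\mathrm{in}(s))$ for all states $s$ |

The *arrows* $\Rightarrow_\lambda$ between nodes and cells are the least relations such that:

- **(A1)** $u\Rightarrow_{\tau_\kappa}(u,\kappa)$;
- **(A2)** if $x\Rightarrow_\lambda x'$, the pair $(\lambda,\mu)$ is active at $x'$, and $\lambda$ is not one of the $q_s$, then $x'\Rightarrow_\mu x$;
- **(A3)** if $u'$ is a child of $u$ and $u'\Rightarrow_{\mathrm{in}(u')}\gamma$, then $u\Rightarrow_{\mathrm{out}(u)}\gamma$.

The edges are as follows, where $x$ ranges over the ordinary worlds:

- **(E1)** $\emptyset$-edges in both directions between $o$ and $b$ and between $o$ and $z$, together with $(b,\{o,i\},b)$, $(x,\{b\},z)$ and $(z,\{o,i\},x)$;
- **(E2)** $(x,W_\mu,y_{\lambda\mu})$, for each $(\lambda,\mu)\in\Pi$ not active at $x$;
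- **(E3)** $(x,W_\lambda,x')$, whenever $x\Rightarrow_\lambda x'$;
- **(E4)** $(u,\,W_{\mathrm{out}(u)}\cup W_\lambda,\,(u,\mathsf{head}))$, for each node $u$ and each name $\lambda\ne\mathrm{out}(u)$.

Let $u$ be a node with configuration $(s,h,t)$, whose children have head position $h'$ and tape $t'$. A cell is *old* for $u$ if it is a program cell, a head cell with address $h$, or a tape cell whose address $k$ and value satisfy value $=t(k)$. It is *new* for $u$ if the same holds with $h',t'$. A cell may be both.

**Lemma 6.3.** Every arrow joins a node $u$ and a cell $\gamma$ and has one of the following forms, where $m_e=\mathrm{out}(u)$ and $h$ is the address of $u$.

| Arrow | Condition |
|---|---|
| $u\Rightarrow_{\tau_\kappa}\gamma$ | $\gamma=(u,\kappa)$ |
| $\gamma\Rightarrow_{q_s}u$ | $\gamma=(u,\mathsf{head})$, and $s$ is the state of a child of $u$ |
| $\gamma\Rightarrow_\rho u$ or $u\Rightarrow_{\mathrm{in}(u)}\gamma$ | $\gamma$ is old |
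| $u\Rightarrow_{m_e}\gamma$ | $\gamma$ is new |
| $\gamma\Rightarrow_{m_{e,j,\ell}}u$ | $\gamma$ is a new tape cell whose address agrees with $h$ on bits $1,\dots,j-1$ and has bit $j$ equal to $\ell$ |
| $u\Rightarrow_{m_{e,j}}\gamma$, $j\ge1$ | $\gamma$ is a new tape cell whose address agrees with $h$ on bits $1,\dots,j$ |
| $\gamma\Rightarrow_{m_{1-e,1,\ell}}u$ | none |

*Proof.* We check that these forms are closed under the rules. This is clear for (A1). For (A3), a cell is old for a child of $u$ exactly when it is new for $u$. The applications of (A2) are the following.

- A $\tau_\kappa$-arrow produces a $\rho$-arrow from $(u,\kappa)$, which is old, and possibly $q_s$-arrows of the stated form.
- A $\rho$-arrow produces an $\mathrm{in}(u)$-arrow to the same old cell.
- An $m_0$- or $m_1$-arrow to a program cell produces a $\rho$-arrow, and program cells are old. Such an arrow to a head cell produces nothing.
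- An $\mathrm{in}(u)$-arrow to a tape cell produces an arrow of the last form, which produces nothing further.
- An $m_{e,j-1}$-arrow to a tape cell, with $j\le n$, produces an arrow of the fifth form.
- An arrow of the fifth form produces one of the sixth form if bit $j$ of $h$ is $\ell$. Otherwise it produces an $\mathrm{in}(u)$-arrow. In that case $\gamma$ is a new tape cell with address different from $h$, so it is old. ∎

**Lemma 6.4.** The frame validates **ECNB**.

*Proof.* By Lemma 3.4, it suffices to check (♭).

Consider (E1). The $\emptyset$-edges are symmetric. The world $i$ has no outgoing edges, so it is a delegate for every edge labelled $\{o,i\}$. For $(x,\{b\},z)$, let $a\in\mathcal N(z)$ and $x\notin a$. Then $o\in a$ and $i\notin a$, so $a\in\mathcal N(b)$.

For the other edges we use the following observation:

> (‡) Let $x$ be ordinary and $a\in\mathcal N(x)$. If $W_\mu\not\subseteq a$ for every $\mu$ such that $(\lambda,\mu)$ is active at $x$, then $a\in\mathcal N(d_\lambda)$.

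Indeed, for each edge from $d_\lambda$ triggered by $a$, there is then an edge from $x$ with the same label and target.

This settles (E2), since no pair is active at $y_{\lambda\mu}$. It settles (E4), since no pair active at a head cell starts with $\mathrm{out}(u)$. It also settles an arrow $x\Rightarrow_\lambda x'$ where $\lambda$ is not one of the $q_s$: if $a\in\mathcal N(x')$ and $x\notin a$, then the hypothesis of (‡) holds at $x'$ by (A2).

There remain the arrows $(u,\mathsf{head})\Rightarrow_{q_s}u$, where $s$ is the state of a child $u'$ of $u$. Let $a\in\mathcal N(u)$ and $(u,\mathsf{head})\notin a$. Put $\mu=\mathrm{out}(u)=\mathrm{in}(u')$. The only pair active at $u$ that starts with $q_s$ is $(q_s,\mu)$. So (‡) applies if $W_\mu\not\subseteq a$.

Suppose that $W_\mu\subseteq a$. By (E4), $a$ includes no other $W_\lambda$. Hence the edges from $u'$ triggered by $a$ have label $\{b\}$ or $W_\mu$. For each of them, $u$ has an edge with the same label and target. For (E1) this is clear, and for (E3) it is (A3). For (E2) it holds because the pairs active at $u$ that end in $\mu$ have the form $(q_{s'},\mathrm{in}(s'))$, and so are active at $u'$ too. Thus $a\in\mathcal N(u')$, and $u'\in W_{q_s}$ is a delegate. ∎

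**Lemma 6.5.** The formula $\Phi$ is true at the root of the run.

*Proof.* By (E1), the truth set of $\beta$ is $\{b\}$, and every ordinary world satisfies $\mathrm{Ex}(\beta,\mathsf z)$. So the truth set of $\lambda^\circ$ is $W_\lambda$.

The argument of the box in $[\mu]X$ omits $d_\lambda$ for every $\lambda\ne\mu$, and no $d_\lambda$ is the target of an edge. This gives:

- **(i)** An ordinary world satisfies $[\mu]X$ if $X$ holds at $z$ and at the targets of its edges labelled $W_\mu$.

The only edge from $d_\lambda$ labelled $W_\mu$ leads to $y_{\lambda\mu}$, so $d_\lambda$ satisfies $\mathrm{Ex}(\mu^\circ,\mathsf y_{\lambda\mu})$. Hence $z$ satisfies $J(\lambda,\mu,A)$ if $A$ holds at all nodes in $W_\lambda$. With (i) and (E2), we obtain:

- **(ii)** If $(\lambda,\mu)$ is active at $x$, and $A$ holds at all nodes in $W_\lambda$, then $x$ satisfies $\mathrm{Turn}(\lambda,\mu,A)$.

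The condition on $A$ is vacuous unless $\lambda$ is some $q_s$. Outside $\mathrm{Turn}$, every formula that we have placed under some $[\mu]$ is a conjunction of implications guarded by sorts of nodes or cells. Such a formula holds at $z$ and at all $y_{\lambda\mu}$. By (i), it needs to be checked only along arrows.

The only edge from a node $u$ labelled $W_{\tau_\kappa}$ leads to $(u,\kappa)$. This is also the only edge from $u$ triggered by the two arguments of $\Box$ in $\mathrm{Ex}(\tau_\kappa^\circ,\kappa\wedge\mathrm{Rev}(\tau_\kappa,\rho))$. Together with (ii), this shows that every node with state $s$ satisfies $\mathrm{Read}_s$.

Let $I$ be the instruction applied at $u$. Conjunct (1) of $\mathrm{Step}_I$ holds by definition. Conjuncts (2), (4), (5) and (7) follow from (ii) and the table of active pairs. Conjuncts (3) and (6) follow from Lemma 6.3.

So $G$ holds at all nodes, and $[\rho]G$ holds at all program cells. By Lemma 6.3, every $\mathrm{in}(s_{\mathrm{init}})$-arrow from the root leads to an old cell, which therefore satisfies $\mathrm{Mem}(0,0\cdots0)$. ∎

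**Theorem 6.6.** Every logic between **ECB** and **ECNB** is 2EXPTIME-hard.

*Proof.* By Lemmas 6.2, 6.4 and 6.5, $\Phi$ is consistent in such a logic if and only if the machine has a run. The class 2EXPTIME is closed under complement. ∎

This completes the proof of Theorem 2.3. The reduction also shows that both exponentials in the size bound of Theorem 5.4 are needed.

**Corollary 6.7.** There are **ECNB**-consistent formulas $\Phi_n$, of size polynomial in $n$, such that every **ECB**-frame in which $\Phi_n$ is satisfiable has $2^{\Omega(2^n)}$ worlds.

*Proof.* Take a deterministic machine that increments a binary counter of length $\Omega(2^n)$ forever, and visits every tape position infinitely often. Let $\Phi_n$ be its formula. In a finite frame, the points correspond to the worlds. By the proof of Lemma 6.2, each of the $2^{\Omega(2^n)}$ configurations of the run is represented.

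Suppose that one point represents two different configurations. They have the same state, head position and scanned bit, since these are determined by the point. In the branching step of Lemma 6.2, use the meet of the two neighbourhoods $a$. This gives one point representing both next configurations. Repeat until the head first reaches a position where the two tapes differ. The representing point then has two different values, which is impossible. ∎

## 7 Discussion and conclusions

We have determined the complexity of the classical cube and its extensions by T, P, D, the rules $RD_n^+$ and B, with one exception. Without B, axiom C does mark the boundary between coNP and PSPACE. In particular, the polynomial-space procedures of [4] are optimal in the non-monotonic case as well. With B, a third level appears.

This limits the possible extensions of the calculi of [4] to axiom B. By Theorem 6.6 and the time hierarchy theorem, **ECB** is not in EXPTIME. So no calculus for it supports proof search in polynomial space. Nor can it have a calculus, even with analytic cut, whose sequents are pairs of sets of subformulas and whose one-step derivability is decidable in exponential time. Saturating such a calculus would take only exponential time. By Corollary 6.7, if the components of a saturated hypersequent are the worlds of a neighbourhood countermodel, doubly exponentially many components are sometimes necessary. None of these conclusions depends on an unproved complexity assumption.

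Several questions remain. For **ECDB**, we know neither whether it is decidable nor whether it has the finite model property. This logic does not prove P, as the interpretation $\Box a=\neg a$ shows, and our skeletons do not enforce D at worlds satisfying $\Box\bot$. For axioms 4 and 5 we have proved only the lower bound of Theorem 4.1. Finally, our procedures are semantic. The recursion of Definition 5.5 seems a natural starting point for analytic calculi for **ECPB** and **ECTB**.
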